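# Sasaki manifolds with 2-positive transverse bisectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Sun proved that a compact simply connected Sasaki manifold of dimension $2n+1$ with positive transverse bisectional curvature has Kähler cone $\mathbb C^{n+1}\setminus\{0\}$. We weaken positivity to 2-positivity, and further to ampleness of the second exterior power of the transverse tangent bundle. For $n\ge4$ we determine all cones allowed by the latter condition. Besides $\mathbb C^{n+1}$, they are the suspensions of an explicit class of three-dimensional hypersurface singularities. The classification fails for $n=2,3$. We also construct Sasaki metrics with 2-positive transverse bisectional curvature on Kervaire spheres.

## 1. Introduction and main results

The Frankel conjecture, proved by Mori [Mo] and Siu–Yau [SY], characterizes $\mathbb{CP}^n$ by the positivity of its bisectional curvature. He and Sun [HS1] found the Sasaki counterpart. If a compact simply connected Sasaki manifold has positive transverse bisectional curvature, then its Kähler cone is $\mathbb C^{n+1}\setminus\{0\}$ and it is a *weighted Sasaki sphere*.

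They later treated nonnegative curvature [HS2], and Huang [Hu] treated orthogonal bisectional curvature. Li and Zhou [LZ] showed that an orbifold with ample tangent bundle is a finite quotient of a weighted projective space. The models in these results are built from weighted spheres and symmetric spaces.

We consider a weaker condition, under which new models appear. Let $\mathcal D$ be the contact bundle. The transverse bisectional curvature is *2-positive* if
$$R^T(u,\bar u,v_1,\bar v_1)+R^T(u,\bar u,v_2,\bar v_2)>0$$
for every nonzero $u$ and every orthonormal pair $v_1,v_2$ in $\mathcal D^{1,0}$. This allows some negative bisectional curvature. It implies that $\Lambda^2\mathcal D$ is ample, in the sense of Section 2.1.

Let $f(z_1,\dots,z_4)$ be a polynomial with an isolated critical point, weighted homogeneous of degree $1$ with rational weights $0<w_1\le\dots\le w_4\le\frac12$. We call $f$ *admissible* if

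* (i) $w_1+w_3>\frac12$, and
* (ii) either $w_1+w_2>\frac12$, or $f(0,0,z_3,z_4)$ has an isolated critical point.

Smooth cubic forms are admissible. So is $f_0(z_1,z_2)+z_3^2+z_4^2$ for every isolated weighted homogeneous curve singularity $f_0$. This includes all the $ADE$ singularities.

**Theorem 1.1.** *Let $M$ be a compact simply connected Sasaki manifold of dimension $2n+1$, with $n\ge4$. Suppose that its transverse bisectional curvature is 2-positive, or only that $\Lambda^2\mathcal D$ is ample. Then one of the following holds.*

1. *The Kähler cone is biholomorphic to $\mathbb C^{n+1}\setminus\{0\}$, and $M$ is a weighted Sasaki sphere.*
2. *For some admissible $f$, the Kähler cone is biholomorphic to*
$$\{f(z_1,\dots,z_4)+z_5^2+\dots+z_{n+2}^2=0\}\setminus\{0\}.\tag{1.1}$$

*If $\mathcal D$ itself is ample, the first alternative holds for every $n\ge1$.*

The last sentence recovers the theorem of He and Sun. For regular Sasaki manifolds the classification is due to Cho and Sato [CS], who showed that a projective manifold of dimension at least three with $\Lambda^2T$ ample is a projective space or a quadric. See [DH] for a numerical version of their theorem.

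**Corollary 1.2.** *Under the hypotheses of Theorem 1.1, $M$ is $(n-1)$-connected and bounds a parallelizable manifold.*

The list of cones and the range of dimensions are both optimal for the ampleness hypothesis.

**Theorem 1.3.** *For every admissible $f$ and every $n\ge3$, the link of (1.1) has a Sasaki structure with $\Lambda^2\mathcal D$ ample. For $n=2$ and $n=3$ there are compact simply connected Sasaki manifolds with $\Lambda^2\mathcal D$ ample that satisfy neither alternative of Theorem 1.1.*

New examples also occur under the curvature hypothesis itself.

**Theorem 1.4.** *For all $m,n\ge2$, the link of $z_0^m+z_1^2+\dots+z_{n+1}^2=0$ has a Sasaki metric with 2-positive transverse bisectional curvature.*

For $n$ even and $m\equiv\pm3\pmod 8$ this link is the Kervaire sphere [Br]. In particular an exotic $9$-sphere carries such a metric.

He and Sun used the Sasaki–Ricci flow. We use orbifold rational curves, following Mori and Li–Zhou, and regard them as polynomial curves in the cone. The curves of least degree with a fixed leading term form an affine cone $Z$ of dimension $n$ or $n+1$.

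When $\dim Z=n+1$, a weighted form of Miyaoka's degree argument (see [CMS, Ke]) shows that the vertex of the Kähler cone is smooth. When $\dim Z=n$, we show that $Z$ is a hypersurface, by the argument of Fulton and Hansen [FH] that deduces injectivity from connectedness. We then reconstruct the Kähler cone from the formal neighborhood of $Z$, in the manner of Grothendieck's Lefschetz theory [G].

Section 2 contains preliminaries. Section 3 proves Theorem 1.1, assuming two rigidity theorems that are proved in Section 4. Section 5 proves Theorems 1.3 and 1.4, and Section 6 lists what remains open.

## 2. Preliminaries in Sasaki geometry

### 2.1 Ampleness

We refer to [BG] for the basic theory. A transversely holomorphic bundle $V$ is *ample* if $\mathcal O(1)$, over the bundle of lines in the dual of $V$, has a Reeb-invariant Hermitian metric with positive transverse curvature. The curvature of $\Lambda^2\mathcal D$ in a direction $u$ has as eigenvalues the pairwise sums of the eigenvalues of $R^T(u,\bar u)$. So 2-positivity makes $\Lambda^2\mathcal D$ Griffiths positive, hence ample.

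A Reeb-invariant metric is invariant under the torus closure of the Reeb flow. A small type I deformation in this torus therefore preserves ampleness, and it does not change the complex cone. So we may assume that $M$ is quasi-regular.

Adding a vertex $o$ to the cone gives a normal affine variety $Y$ of dimension $n+1$, with a positively graded coordinate ring. The quotient $\mathcal X=[(Y\setminus\{o\})/\mathbb C^*]$ is an orbifold with an ample line bundle $L$. Functions of weight $\lambda$ are sections of $L^\lambda$. Since $\Lambda^2T_{\mathcal X}$ (or $T_{\mathcal X}$) is ample, so is $-K_{\mathcal X}$.

We will use the following consequence. On a compact orbifold curve mapping nonconstantly to $\mathcal X$, a line bundle that receives a nonzero map from $\Lambda^2T_{\mathcal X}$ has positive degree.

### 2.2 Cones

By a *cone* we mean an affine variety $V$ with positively graded coordinate ring, and $V^*$ denotes the complement of its vertex. We allow rational weights, so the parameter in the action $\lambda\cdot y$ lies in a finite cover of $\mathbb C^*$. The generator of the action is the Euler field $\mathcal E$.

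An equivariant map of cones is finite if only the vertex maps to the vertex. If $V$ is irreducible of dimension at least two, a nonzero homogeneous holomorphic function on $V^*$ has nonnegative weight. We also need two theorems.

**(C)** [G, XIII.2] Let $V$ be a normal cone of dimension $d$, and let $W\subset V$ be cut out by $k$ homogeneous equations of positive weight. Then $W$ remains connected after removing any closed subcone of dimension less than $d-k-1$.

**(P)** Let $V$ be a hypersurface cone of dimension at least four. Every equivariant algebraic line bundle on $V^*$ has a homogeneous generator, by parafactoriality [G, XI.3.13]. Also $H^1(V^*,\mathcal O)=0$ in the analytic category, since $V$ is Stein of depth at least three.

### 2.3 Polynomial curves

Embed $Y$ by homogeneous coordinates $y_j$ of weights $k_j$. A nonconstant polynomial map $c:\mathbb C\to Y^*$ has *degree* $\max_j(\deg c_j)/k_j$. It induces a nonconstant map $\bar c$ to $\mathcal X$ from a *teardrop*, that is, a $\mathbb P^1$ whose only possible orbifold point is $\infty$. The degree of $c$ equals $\deg\bar c^*L$. Conversely, every map from a teardrop lifts to $Y^*$ over $\mathbb C$.

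Rescale the weights so that $c$ has degree $1$. Then $t^{-1}\cdot c(t)$ converges to a point $p\in Y^*$ as $t\to\infty$, and $\gamma(t)=t\cdot p$ is polynomial. Let $\mathcal P$ be the affine algebraic set of polynomial maps $c:\mathbb C\to Y$ with $\deg(c_j-\gamma_j)<k_j$ for all $j$. Translations of $t$ act on $\mathcal P$. So do the scalings
$$(\lambda*c)(t)=\lambda\cdot c(t/\lambda),$$
which have positive weights and vertex $\gamma$.

Choose local coordinates $u_0,\dots,u_n$ on $Y$ at $p$ as follows. Each $u_i$ is a linear combination of functions $y_j-p_j$ whose weights are congruent modulo $\mathbb Z$ to one number $a_i\in(0,1]$. We arrange that $a_0=1$, and that at $p$ we have $du_0(\mathcal E)=1$ and $du_i(\mathcal E)=0$ for $i\ge1$. With $s=1/t$, every $c\in\mathcal P$ satisfies
$$u_i\big(t^{-1}\cdot c(t)\big)=s^{a_i}U_i(s)\tag{2.1}$$
for polynomials $U_i$. Write $U(0)=(x,z_1,\dots,z_n)$. These are functions on $\mathcal P$ of weights $1,a_1,\dots,a_n$. Translation by $t_0$ adds $t_0$ to $x$ and fixes $z$.

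Formula (2.1) glues a chart with coordinates $(s,U)$ to $\mathbb C\times Y^*$. The result is a manifold that submerses onto $\mathbb P^1$. Its sections are the members of $\mathcal P$ that avoid $o$. Let $N_c$ be the normal bundle of the section $c$, and put $\chi(c)=\chi(\mathbb P^1,N_c)$.

By the deformation theory of sections, every component of $\mathcal P$ through $c$ has dimension at least $\chi(c)$. If $H^1(N_c)=0$, then $\mathcal P$ is smooth at $c$ with tangent space $H^0(N_c)$. Translation and scaling give global sections
$$c'\quad\text{and}\quad\mathcal E-tc'\tag{2.2}$$
of $N_c$. Their values at $\infty$ are $\partial_x$ and $x\partial_x+\sum a_iz_i\partial_{z_i}$.

**Lemma 2.1.** *Suppose that $\Lambda^2T_{\mathcal X}$ is ample and $n\ge3$. Then $\chi(c)\ge n$. If $n\ge4$ and $\chi(c)=n$, then $N_c\cong\mathcal O^n\oplus\mathcal O(-1)$. If $T_{\mathcal X}$ is ample, then $\chi(c)\ge n+1$ for every $n$.*

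*Proof.* Bundles on a teardrop split [MT], so $\bar c^*T_{\mathcal X}$ is a sum of line bundles of rational degrees $b_1\ge\dots\ge b_n$. The tangent bundle of a teardrop has degree greater than $1$, so $b_1>1$.

By (2.1), $N_c$ consists of the orbifold sections of $c^*T_Y$ that vanish at $\infty$. Taking such sections is an exact functor. The Euler sequence therefore gives
$$0\to\mathcal O(-1)\xrightarrow{\ \mathcal E\ }N_c\to\bigoplus_i\mathcal O(\lceil b_i\rceil-1)\to0,\qquad\chi(c)=\sum_i\lceil b_i\rceil .$$
This proves the last assertion.

Ampleness of $\Lambda^2T_{\mathcal X}$ gives $b_{n-1}+b_n>0$. If $b_n>-1$, then $\chi(c)\ge n$, with equality only when $(\lceil b_i\rceil)=(2,1,\dots,1,0)$. If $\lceil b_n\rceil=-m\le-1$, all the other $b_i$ exceed $m$. Then
$$\chi(c)\ge(n-1)(m+1)-m\ge2n-3,$$
which is at least $n$, and exceeds $n$ when $n\ge4$.

Now let $n\ge4$ and $\chi(c)=n$, so that $\deg N_c=-1$. Let $N^+$ be the sum of the nonnegative summands of $N_c$. By (2.2) it contains $\mathcal E$. So $N_c/N^+$ is a nonzero quotient of $\mathcal O(1)\oplus\mathcal O^{n-2}\oplus\mathcal O(-1)$ with only negative summands. It must be $\mathcal O(-1)$, and then $N^+$ is trivial. ∎

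The next lemma is a relative form of [LZ, Proposition 2.6]; see also [CT]. We recall the argument.

**Lemma 2.2.** *Let $\varphi$ be a morphism from $\mathcal X$ to a projective variety that contracts some curve. Then there is a nonconstant teardrop in $\mathcal X$ contracted by $\varphi$.*

*Proof.* Choose a nonconstant map to a fiber of $\varphi$ from a smooth curve of positive genus, and reduce modulo a large prime. Since $-K_{\mathcal X}$ is ample, the composite with a high power of Frobenius deforms with one point fixed. By bend-and-break [Mo], it degenerates to a map with a rational tail. Take the limit as a twisted stable map [AV]. New orbifold points occur only at nodes, so an end component of the tail is a nonconstant teardrop contracted by $\varphi$.

Among such teardrops choose one, $C$, of least degree, and mark its point $\infty$. In a reducible stable degeneration, an unmarked end component would be another such teardrop and would carry the whole degree. The remaining components would form a chain of constant maps, which is unstable. So no reducible degeneration exists.

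By bend-and-break with two fixed points, the space of maps fixing $0$ and $\infty$ therefore has dimension at most one. By Riemann–Roch its dimension is at least $-K_{\mathcal X}\cdot C-n$. Thus the degree of $C$ is bounded independently of the prime. Properness of the space of one-pointed twisted stable maps of genus zero gives such a map in characteristic zero. Take this map, or an unmarked end component of it. ∎

## 3. Proof of the main theorem

### 3.1 Lines

The cone and contraction theorems [KM] apply to the klt log Fano pair underlying $\mathcal X$. Let $\varphi$ be the contraction of an extremal ray. Among the nonconstant polynomial curves in $Y^*$ contracted by $\varphi$, call those of least degree *lines*. Normalize that degree to be $1$, and define $p$, $\gamma$ and $\mathcal P$ from one line. The lines in $\mathcal P$ form an open subset.

**Lemma 3.1.** *A limit of lines in $\mathcal P$ is a line or a translate of $\gamma$.*

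*Proof.* Let $c^{(l)}\to c$, where the $c^{(l)}$ are lines. If $c$ avoids $o$, it is a line. Otherwise translate so that $c(0)=o$, and put $\mu=\min_j(\operatorname{ord}_0c_j)/k_j$. If $\mu\ge1$, then $c=\gamma$. Suppose that $\mu<1$.

Let $\|y\|=\max|y_j|^{1/k_j}$. Choose $t_l$ minimizing $\|c^{(l)}\|$ on a small fixed closed disc about $0$, and let $m_l$ be the minimum. Choose $r_l$ so that the maximum of $\|c^{(l)}\|$ on $|t-t_l|\le r_l$ is $2m_l$. Then $t_l,m_l,r_l\to0$.

The polynomial maps $m_l^{-1}\cdot c^{(l)}(t_l+r_lt)$ have bounded degree and are bounded on the unit disc. A subsequence converges to a nonconstant map $\hat c$ with $\|\hat c\|\ge1$ everywhere, and $\hat c$ is contracted by $\varphi$.

The function $\log\max_{|t-t_l|\le r}\|c^{(l)}\|$ is convex in $\log r$. Fix $\mu'\in(\mu,1)$. For large $l$, its slope between two sufficiently small fixed radii is at most $\mu'$. So its slope is at most $\mu'$ at all smaller radii. Hence $\deg\hat c\le\mu'<1$, contradicting minimality. ∎

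Let $Z$ be the normalization of an irreducible component of the closure of the lines in $\mathcal P$. It is a normal cone, and translation identifies it with $\mathbb C\times Z_0$, where $Z_0=\{x=0\}$. By Lemma 3.1, the points of $\mathbb C\times Z_0^*$ are lines, and the equivariant map
$$\operatorname{ev}:Z\to Y,\qquad c\mapsto c(0),$$
is finite. With Lemma 2.1 this gives
$$n\le\dim Z\le n+1.\tag{3.1}$$

**Proposition 3.2.** *If $n\ge3$ and $\Lambda^2T_{\mathcal X}$ is ample, then $\mathcal X$ has Picard number one.*

*Proof.* All lines of $Z$ pass through the image of $p$ in $\mathcal X$. By (3.1), every extremal contraction has a fiber of dimension at least $n-1$.

Suppose that the Picard number exceeds one. Then each extremal ray $R$ contracts a divisor $D_R$ to a point. The Hodge index theorem on a general surface section gives $D_R\cdot R\le0$. So $D_R\cdot R'>0$ for some other extremal ray $R'$. Then $D_R\cap D_{R'}$ is nonempty and has dimension at least $n-2\ge1$. A curve in it lies on both rays, which is impossible. ∎

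In particular, lines have least degree among all nonconstant polynomial curves in $Y^*$, and every nonzero effective divisor on $\mathcal X$ is ample.

### 3.2 The main argument

For a nonzero covector $\alpha=\sum\alpha_i\,dz_i$ on a weighted affine space, let $\operatorname{wt}\alpha$ be the largest weight of a variable with $\alpha_i\ne0$. It is unchanged by weighted homogeneous changes of coordinates. We prove the following two theorems in Section 4. In both, $Y^*$ is simply connected.

**Theorem 3.3.** *If $\dim Z=n+1$, then $Y\cong\mathbb C^{n+1}$.*

**Theorem 3.4.** *Suppose that $\Lambda^2T_{\mathcal X}$ is ample and $\dim Z=n\ge4$. Then $Y$ is equivariantly isomorphic to $\{xy+g(z_1,\dots,z_n)=0\}$, where $g$ is weighted homogeneous of degree $\delta\le2$ with an isolated critical point. Moreover, let $z\neq0$ satisfy $g(z)=0$, and let $\alpha$ be a covector at $z$ that annihilates the Euler field and is independent of $dg$. Then*
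$$\operatorname{wt}\alpha+\operatorname{wt}dg>1.\tag{3.2}$$

*Proof of Theorem 1.1.* Suppose that $\dim Z=n+1$. By Lemma 2.1 this always holds when $\mathcal D$ is ample. Then $Y\cong\mathbb C^{n+1}$. In coordinates that diagonalize the Reeb torus, the original Reeb field is linear with positive weights. So $M$ is a weighted Sasaki sphere.

Otherwise Theorem 3.4 applies. Divide all weights by $\delta$. Then (3.2) gives
$$\operatorname{wt}\alpha+\operatorname{wt}dg>\tfrac12.\tag{3.3}$$
By the graded splitting lemma, $g=f(z_1,\dots,z_k)+q$, where $f$ vanishes to order at least three and $q$ is a nondegenerate quadratic form in the other variables. Let $w_1\le\dots\le w_k$ be the weights of $z_1,\dots,z_k$. Since $f$ has no critical point on a punctured coordinate axis, it contains a monomial $z_i^lz_j$ with $l\ge2$ for each $i$. Hence $w_k<\frac12$.

If $k\le2$, adding $4-k$ squares to $f$ gives an admissible polynomial, and we are done. Let $k\ge3$. We apply (3.3) at points where the variables of $q$ vanish.

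*Condition (i).* The $k-1$ equations $z_1=f=\partial_4f=\dots=\partial_kf=0$ have a nonzero solution. If $df$ is independent of $dz_1$ there, take $\alpha=dz_1$. Otherwise take a nonzero combination of $dz_2,dz_3$ that annihilates the Euler field. In both cases (3.3) gives $w_1+w_3>\frac12$.

*Condition (ii).* Suppose that $f|_{z_1=z_2=0}$ has a nonzero critical point. At that point $f=0$, and $df$ lies in the span of $dz_1,dz_2$. Take $\alpha=dz_1$ if it is independent of $df$, and $\alpha=dz_2$ otherwise. Then (3.3) gives $w_1+w_2>\frac12$.

*The bound $k\le4$.* Suppose that $k\ge5$. Setting the other variables equal to zero defines a suborbifold $\mathcal X_1=\{f=0\}$ of dimension $k-2\ge3$. Its tangent bundle is a direct summand of $T_{\mathcal X}|_{\mathcal X_1}$, so $\Lambda^2T_{\mathcal X_1}$ is ample.

Assume first that $w_k>\frac13$ or $w_{k-1}=w_k=\frac13$. In the second case a linear change of variables removes the monomial $z_k^3$. So $f$ has degree at most two in $z_k$, and its three coefficients have a common zero $z'\ne0$ in $\mathbb C^{k-1}$. Along the curve $c(t)=(z',t)$, the tangent bundle of the cone $\{f=0\}$ is the kernel of a surjection $\bigoplus_i\mathcal O(w_i/w_k)\to\mathcal O(1/w_k)$ on the teardrop. Therefore
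$$\chi(c)=k-\lceil1/w_k\rceil=k-3,$$
which contradicts Lemma 2.1 for $\mathcal X_1$.

In the remaining case, $w_k\le\frac13$ and $w_{k-1}<\frac13$. By (i), the weights $w_3,\dots,w_{k-1}$ lie in $(\frac14,\frac13)$. No monomial in these variables has weight $1$. So $\{z_1=z_2=z_k=0\}$ is a suborbifold of $\mathcal X_1$ of codimension two and positive dimension. The determinant of its normal bundle has weight $w_1+w_2+w_k-1<0$, contradicting ampleness.

Thus $k\le4$. Writing $xy+q$ as a sum of squares and absorbing $4-k$ of them into $f$ gives (1.1). ∎

*Proof of Corollary 1.2.* The manifold $M$ is diffeomorphic to $Y^*/\mathbb R_+$. This is a sphere or the link of an isolated hypersurface singularity in $\mathbb C^{n+2}$. Such a link is $(n-1)$-connected and bounds its parallelizable Milnor fiber [Mi]. ∎

## 4. Families of lines and rigidity

### 4.1 Families of dimension $n+1$

*Proof of Theorem 3.3.* The map $\operatorname{ev}$ is finite and surjective. For general $c$, the sections of $N_c$ generate its fiber at $0$. Hence $H^1(N_c)=0$ and $h^0(N_c)=n+1$, so $N_c$ is trivial. The lines with trivial normal bundle form a dense open subset $Z^\circ\subset Z$. It is invariant under translation and scaling, and $\operatorname{ev}$ is étale on it.

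Let $a\in Z$ correspond to $\gamma(\cdot+1)$, so that $\operatorname{ev}(a)=p$. We claim that $\operatorname{ev}$ has local degree one at $a$.

Choose a line $c$ with $c(0)\notin\operatorname{ev}(Z\setminus Z^\circ)$, and consider the curve
$$\{(t,\tilde c)\in\mathbb C\times Z:\ \tilde c(0)=c(t)\}.$$
It is finite over $\mathbb C$, and $\tilde c=c(\cdot+t)$ defines one component. Suppose that the local degree at $a$ exceeds one. Since $t^{-1}\cdot c(t)\to p$, some other component $\Gamma$ contains a sequence with $t\to\infty$ and $t^{-1}*\tilde c\to a$.

On $\Gamma$ consider the vector $v=\tilde c\,'(0)\in T_{c(t)}Y$. As $\operatorname{ev}$ is proper, $t^{-1}*\tilde c$ is bounded near every end of $\Gamma$. Hence $v_j=O(|t|^{k_j-1})$. By (2.1), the $U_i$-component of $v$ is $O(|s|^{1-a_i})$, which is bounded. The coefficients of $v$ in a global frame of $N_c$ are thus bounded holomorphic functions on an irreducible affine curve. So they are constant.

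Along the chosen sequence, $t^{1-k_j}v_j$ and $t^{1-k_j}c_j'(t)$ both tend to $\gamma_j'(1)$. So the $U$-components of $v-c'$ tend to zero. Since $c'$ is a global section of $N_c$, we conclude that $v=c'$ on $\Gamma$.

Near a general point, $\Gamma$ is a lift of $c$ through the étale map $\operatorname{ev}$. The identity $v=c'$ says that this lift is an orbit of the translation action. This forces $\tilde c=c(\cdot+t)$, contrary to the choice of $\Gamma$. The claim follows.

Since $Z$ is normal and $Y$ is smooth at $p$, the map $\operatorname{ev}$ is étale at $a$. A ramification divisor would be a component of $Z\setminus Z^\circ$. It would be invariant under scaling and translation, and so would contain $a$. Thus there is none.

By purity, $Z^*\to Y^*$ is an étale covering, so $Y\cong Z=\mathbb C\times Z_0$. Such a product cannot have an isolated singularity. Hence $Y$ is a smooth cone, and therefore an affine space. ∎

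### 4.2 Families of dimension $n$

*Proof of Theorem 3.4.* By Lemma 2.1, every line of $Z$ has $N_c\cong\mathcal O^n\oplus\mathcal O(-1)$. So $\mathbb C\times Z_0^*$ is smooth, and evaluation at each point of $\mathbb P^1$ is an immersion on it. In particular this holds for $\operatorname{ev}$ and for $(x,z)$. Order the weights so that $a_1\le\dots\le a_n$.

**Step 1. $Z$ is a hypersurface.** The map $z:Z_0\to\mathbb C^n$ is an equivariant immersion on $Z_0^*$. It contracts no orbit, so it is finite.

The fiber product $Z_0\times_{\mathbb C^n}Z_0$ is cut out by $n$ equations in a normal cone of dimension $2n-2$. Since $n\ge4$, (C) shows that the complement of its vertex is connected. The diagonal is open and closed in that complement, so $z$ embeds $Z_0^*$.

The image of $Z_0$ is a hypersurface $\{g=0\}$, smooth outside the origin and hence normal. Thus $Z_0\cong\{g=0\}$. Let $\delta$ be the weight of $g$.

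**Step 2. $\operatorname{ev}$ is unramified on $Z^*$.** It remains to check the points $(t,0)\in\mathbb C\times Z_0$ with $t\ne0$. By homogeneity we may take $t$ large.

At $s=0$, the functions $U_1(s),\dots,U_n(s)$ on $Z_0$ are $z_1,\dots,z_n$. For small $s$, their differentials therefore span the Zariski cotangent space at the vertex. The direction $\partial_t$ maps to a nonzero multiple of $\mathcal E$, which $du_1,\dots,du_n$ annihilate. By (2.1), $d\operatorname{ev}$ is injective on the Zariski tangent space.

So $\operatorname{ev}$ locally embeds $Z^*$ as a divisor in $Y^*$. We call these local images *sheets*. In the analytic topology, let $I$ be the kernel of $\operatorname{ev}^{-1}\mathcal O_Y\to\mathcal O_{Z^*}$. Adjunction gives $I/I^2\cong\operatorname{ev}^*\omega_Y\otimes\omega_Z^{-1}$. By (P), this line bundle has a homogeneous generator $\bar y$, say of weight $\kappa$.

**Step 3. $\kappa=\delta-1$, and (3.2) holds.** Let $c\in Z_0^*$. The covector $\theta=d\bar y$ along $c$ annihilates $H^0(N_c)$, so it lies in the subbundle $\mathcal O(1)\subset N_c^\vee$. It is algebraic and has no zero on $\mathbb C$. Hence it has a simple zero at $\infty$.

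The value of $t\theta$ at $\infty$ annihilates the tangent space of $\mathbb C\times Z_0$. So it equals $\psi(c)\,dg$, where $\psi$ is a nowhere vanishing holomorphic function on $Z_0^*$ of weight $\kappa+1-\delta$. Both $\psi$ and $1/\psi$ have nonnegative weight. Thus $\kappa=\delta-1$.

Let $\alpha$ be as in the theorem. Since $N_c^\vee$ is globally generated, it has a section $\theta'$ with value $\alpha$ at $\infty$. Its pairings with the sections (2.2) are constant and vanish at $\infty$. So $\theta'(\mathcal E)=0$, and likewise $\theta(\mathcal E)=0$. Also $\theta\wedge\theta'\ne0$, because $\alpha$ is independent of $dg$.

In the orbifold frame $du_i=s^{a_i}dU_i$ at infinity,
$$\theta=O(|t|^{\operatorname{wt}dg-1}),\qquad\theta'=O(|t|^{\operatorname{wt}\alpha}).$$
So $\theta\wedge\theta'$ defines a quotient line bundle of $\bar c^*\Lambda^2T_{\mathcal X}$ of degree at most $\operatorname{wt}\alpha+\operatorname{wt}dg-1$. This proves (3.2).

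**Step 4. $g$ has no linear term, and $\kappa>0$.** Put $D=\operatorname{ev}(Z)$. Suppose that $g$ has a linear term. Then $Z\cong\mathbb C^n$ and $\delta\le1$, so $\kappa\le0$.

If distinct sheets never meet, then $I/I^2=\operatorname{ev}^*\mathcal O(-D)$. By Proposition 3.2, $D$ defines an ample divisor on $\mathcal X$. So $\kappa>0$, a contradiction.

Otherwise $Z^*\times_YZ^*$ has an irreducible component $W$ of dimension $n-1$. Near a point of $W$, choose a local equation $h$ of the second sheet that represents $\bar y$, and restrict it to the first sheet. Let $\mu\ge1$ be its generic order of vanishing along $W$.

Consider the derivatives of $h$ of order $\mu$, in homogeneous coordinates on $Z\cong\mathbb C^n$. Their restrictions to $W$ do not depend on the choice of $h$, since two choices differ by a multiple of $h^2$. They are therefore homogeneous holomorphic functions on $W$. They are not all zero, and their weights are less than $\kappa\le0$. This is again a contradiction.

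So $g$ has an isolated critical point at the origin. It must contain a monomial $z_n^lz_j$ with $l\ge1$, and hence $\delta\ge a_1+a_n$.

Choose a point of $Z_0^*$ with $z_1=0$. If $dg$ is independent of $dz_1$ there, apply (3.2) to $\alpha=dz_1$. Otherwise apply it to any allowed $\alpha$. In both cases $a_1+a_n>1$, so $\kappa>0$.

**Step 5. The formal neighborhood of $Z^*$.** Let $\mathcal O_l=\operatorname{ev}^{-1}\mathcal O_Y/I^l$. The quotients $I^l/I^{l+1}$ are trivial line bundles on $Z^*$. By (P), every global section of $\mathcal O_l$ lifts to $\mathcal O_{l+1}$. Averaging over the circle, we may lift homogeneous sections homogeneously.

Let $A$ be the graded ring spanned by compatible systems of homogeneous sections. Lift $\bar y$ to $y\in A$. Then $y$ is not a zero divisor, and $A/yA=\mathbb C[x,z]/(g)$.

Lift $x$ and $z$ as well. Since $\kappa>0$, induction on the weight shows that $x,y,z$ generate $A$. They satisfy a homogeneous relation
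$$F=g(z)+y\,G(x,y,z)=0,$$
where $G$ has weight $\delta-\kappa=1$. The kernel $J$ of $\mathbb C[x,y,z]/(F)\to A$ satisfies $J=yJ$, so it is zero.

Put $Y'=\operatorname{Spec}A=\{F=0\}$. Pulling back functions gives an equivariant map $\pi:Y'\to Y$ that restricts to $\operatorname{ev}$ on $Z=\{y=0\}$. Over $Z^*$, the maps $\mathcal O_{Y'}/(y^l)\to\mathcal O_l$ are isomorphisms, because they are so on successive quotients. Hence $\pi$ is étale along $Z^*$.

The set where $Y'$ is singular or $\pi$ is not étale is a cone that meets $\{y=0\}$ only at the vertex. So it has dimension at most one. In particular $Y'$ is normal and irreducible. Enlarge this set to the inverse image $B$ of its image under $\pi$. We still have $\dim B\le1$.

**Step 6. $\pi$ is an isomorphism.** We first show that the extension of function fields is Galois.

Let $V^\circ$ be a component of $(Y'\setminus B)\times_Y(Y'\setminus B)$, and let $V$ be the normalization of its closure in $Y'\times Y'$. Then $V$ is a normal cone of dimension $n+1$. The set $V\setminus V^\circ$ lies over $B\times B$, so it has dimension at most two.

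Form $V\times_{Y'}V$ using the first projection. It is cut out of $V\times V$ by $n+2$ equations. Remove from it the diagonal copy of $V\setminus V^\circ$. Since $2<n-1$, what remains is connected by (C). The remaining part of the diagonal is closed in it, and also open, because $V^\circ\to Y'$ is étale. Hence $V^\circ\to Y'$ is injective, and so birational. This holds for every component, so $\mathbb C(Y')/\mathbb C(Y)$ is Galois.

Each branch divisor of this extension in $Y$ is a cone, and so meets $D^*$ by Proposition 3.2. Since $\pi$ is étale along $Z^*$, some divisor above it is unramified. As the extension is Galois, all divisors above it are unramified. So there is no branch divisor. Purity and the simple connectivity of $Y^*$ show that $\pi$ is birational.

A homogeneous element of $A$ is now a rational function on $Y$ that is regular near $D^*$. Its polar divisor is a cone that misses $D^*$, so it is empty. Hence $Y'=Y$.

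Finally, $Y$ is smooth at $(x,y,z)=(1,0,0)$, so $G(1,0,0)\ne0$. Since $G$ and $x$ both have weight one, we may use $G$ as a coordinate in place of $x$. Then $F=xy+g(z)$. For $z\in Z_0^*$, the curve $t\mapsto(0,t,z)$ lies in $Y^*$ and has degree $1/\kappa$. Minimality gives $\kappa\le1$, that is, $\delta\le2$. ∎

## 5. Positivity on the hypersurfaces

### 5.1 Ampleness

*Proof of Theorem 1.3.* Write $F=f+q$ with $q=z_5^2+\dots+z_{n+2}^2$, and give the variables of $q$ weight $\frac12$. Let $C\to\mathcal X$ be a nonconstant map from a smooth projective curve, and let $\sigma:\Lambda^2T_{\mathcal X}|_C\to Q$ be a quotient line bundle. We show that
$$\deg Q\ge\varepsilon\deg L|_C\tag{5.1}$$
with $\varepsilon>0$ depending only on the weights. Then $\Lambda^2T_{\mathcal X}\otimes L^{-\varepsilon}$ is nef, so $\Lambda^2T_{\mathcal X}$ is ample.

Along $C$, consider the nowhere vanishing ambient 3-form $\Omega=dF\wedge\sigma$. It satisfies $dF\wedge\Omega=0$ and $\iota_{\mathcal E}\Omega=0$. Its coefficient of $dz_i\wedge dz_j\wedge dz_l$ is a section of $Q\otimes L^{1-w_i-w_j-w_l}$. If some nonzero coefficient has $w_i+w_j+w_l>1$, we obtain (5.1). Otherwise, by (i),
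$$\Omega=dz_1\wedge dz_2\wedge\alpha+\Omega_0,$$
where $\alpha$ involves only $dz_5,\dots,dz_{n+2}$ and $\Omega_0$ involves only $dz_1,\dots,dz_4$. Moreover, $\alpha\not\equiv0$ requires $w_1+w_2\le\frac12$.

If $\alpha\equiv0$, then $dq\wedge\Omega_0=0$. So $C$ lies in the surface $S=\{z_5=\dots=z_{n+2}=0\}$, and $\sigma$ factors through the summand $\Lambda^2T_S$. Hence $Q=L^{w_1+\dots+w_4-1}$. The exponent is at least $2(w_1+w_3)-1>0$.

If $\alpha\not\equiv0$, then $\iota_{\mathcal E}\Omega=0$ gives $z_1=z_2=0$ on $C$. By (ii), $dF\wedge dz_1\wedge dz_2$ has no zero on $C$. If $dq$ vanished identically, $dF\wedge\Omega=0$ would give $df\wedge dz_1\wedge dz_2=0$, a contradiction. So $dq\not\equiv0$.

The same equation now gives $\alpha=\lambda\,dq$ for a meromorphic factor $\lambda$. The form $\Omega-\lambda\,dz_1\wedge dz_2\wedge dF$ involves only $dz_1,\dots,dz_4$ and is killed by $dF\wedge$. It is therefore killed by $dq\wedge$, and so is zero. Thus $\sigma$ is proportional to $dz_1\wedge dz_2$, and $Q=L^{w_1+w_2}$. This proves (5.1).

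For the exceptional example with $n=3$, take
$$f=z_1^4+z_2^4+z_2z_4^2+z_3^2z_4,\qquad(w_i)=\left(\tfrac14,\tfrac14,\tfrac5{16},\tfrac38\right).$$
It has an isolated critical point and satisfies (i). We used (ii) only when $\alpha\not\equiv0$. In that case $C$ covers the irreducible curve $z_1=z_2=z_5^2+z_3^2z_4=0$. So $dq\not\equiv0$, and $\sigma$ is again proportional to $dz_1\wedge dz_2$.

The zero divisor of this form on $C$ is defined by $(z_5,z_3z_4,z_3^2)=(z_3)$. Hence $\deg Q=(\frac12-\frac5{16})\deg L|_C$, and $\Lambda^2T_{\mathcal X}$ is ample.

No polynomial with these weights satisfies (ii), since $z_3^2z_4$ is the only monomial of weight one in $z_3,z_4$. The weights in $(0,\frac12]$ are analytic invariants of the singularity [Sa]. So this cone is not on our list.

For $n=2$, the hypothesis says only that $\mathcal X$ is Fano. The anticanonical cone over a quintic del Pezzo surface has simply connected link and embedding dimension six, so it is not on our list either. ∎

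### 5.2 Metrics with 2-positive curvature

*Proof of Theorem 1.4.* We use an $SO(n+1)$-invariant potential, as in Stenzel's ansatz [St]. On $Y=\{z_0^m+z\cdot z=0\}\subset\mathbb C\times\mathbb C^{n+1}$, put
$$r^2=\mu_+^{1/m}+\mu_-^{1/m},\qquad\mu_\pm=|z|^2\pm\sqrt{|z|^4-|z_0|^{2m}}.$$
Near $z_0=0$ we have $r^2=\mu_+^{1/m}+|z_0|^2\mu_+^{-1/m}$. Elsewhere $r^2=2|z_0|\cosh(\rho/m)$, where $|z|^2=|z_0|^m\cosh\rho$.

These expressions show that $r$ is smooth on $Y^*$. They also show that $i\partial\bar\partial\log r^2$ is transversely positive along $z_0=0$ and along $\rho=0$. Positivity at the other points follows from the expansion below. So $r$ defines a Sasaki structure with weights $(2,m,\dots,m)$.

On the slice $z\cdot z=1$, a multiple of the transverse metric has potential $m\log\cosh(\rho/m)$. Use the coordinates
$$z=\big(\sqrt{1-q}\,\cosh\zeta,\ i\sqrt{1-q}\,\sinh\zeta,\ w\big),\qquad q=w\cdot w,\qquad x=\zeta+\bar\zeta.$$
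Then $\cosh\rho=|1-q|\cosh x+|w|^2$. By symmetry and continuity, it suffices to find a uniform curvature bound at $w=0$, $x>0$.

Put $k=2/m$, $T=\tanh(kx/2)$, $a=T'$, $b=T/\sinh x$ and $e=T\coth x$. Up to terms that do not affect the curvature at $w=0$, the potential is
$$m\log\cosh\frac xm+b|w|^2-e\operatorname{Re}q+\frac{b'}{2\sinh x}|w|^4+\frac{e'\coth x}4|q|^2.$$
The metric is $\operatorname{diag}(a,b,\dots,b)$. For $u=(u_0,u')$ and $v=(v_0,v')$ in the corresponding unitary frame,
$$\begin{aligned}R(u,\bar u,v,\bar v)={}&H|u_0v_0|^2+B|u_0v'+v_0u'|^2+2C\operatorname{Re}\big((u'\cdot v')\overline{u_0v_0}\big)\\&+D\big(|u'|^2|v'|^2+|\langle u',v'\rangle|^2\big)-E|u'\cdot v'|^2,\end{aligned}$$
where
$$H=-\frac{(\log a)''}a=k,\quad B=-\frac{(\log b)''}a,\quad C=\frac{(e'/a)'}b,\quad D=-\frac{(\log b)'}T,\quad E=\frac{e'\coth x-e'^2/a}{b^2}.$$
Set $S=\sinh(kx)/k$, $\sigma=\cosh kx$, $\kappa=S\coth x$ and $h=S/\sinh x$. Then
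$$TS\,(H,B,C,D,E)=\big(\sigma-1,\ \sigma-h^2,\ h(2\kappa-1-\sigma),\ \kappa-1,\ \kappa-h^2\big).$$
In particular $E=D+B-H$. We claim that
$$H\le B\le D,\qquad0\le C\le2B-H.\tag{5.2}$$

For $k=1$ we have $h=1$. For $k<1$, the function $h$ is the cosine transform of the probability density $\sin(\pi k)/\big(2k(\cosh\pi t+\cos\pi k)\big)$. So $h\le1$, which gives $H\le B$. By Cauchy–Schwarz, $2h(x/2)^2\le1+h(x)$. Since $h(x/2)^2=h(h+\kappa)/(1+\sigma)$, this inequality is exactly $C\le2B-H$.

Next let $G=TS(D-B)=\kappa+h^2-1-\sigma$. Since $t\coth t$ is increasing, $\kappa\ge\sigma$. Differentiation gives
$$S\,(TG)'=T(\kappa-\sigma)(\sigma+1-2h^2)\ge0.$$
As $TG$ vanishes at $x=0$, we get $D\ge B$. Finally $C=h(2D-H)\ge0$. This proves (5.2). It follows that $C\le E$ and $C^2/E\le2B-H$.

Let $u$ be a unit vector, and put $\alpha=|u_0|^2$ and $\beta=|u'|^2$. Write
$$R(u,\bar u,v,\bar v)=P(v)-E\,\big|u'\cdot v'-(C/E)u_0v_0\big|^2.$$
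The subtracted form is nonnegative and has trace $\lambda=C^2\alpha/E+E\beta$. The form $P$ is the direct sum of the scalar $p=B\alpha+D\beta$, on a subspace of codimension two, and the matrix
$$P_0=\begin{pmatrix}(H+C^2/E)\alpha+B\beta&B\sqrt{\alpha\beta}\\B\sqrt{\alpha\beta}&B\alpha+2D\beta\end{pmatrix}.$$
By (5.2), $p\ge B$ and $p-\lambda\ge H-B$. Hence
$$2p-\lambda\ge H,\qquad\operatorname{tr}P_0-\lambda\ge H,\qquad P_0+(p-\lambda-H)\,\mathrm{Id}\ \ge\ B\begin{pmatrix}\alpha&\sqrt{\alpha\beta}\\\sqrt{\alpha\beta}&\beta\end{pmatrix}\ge0.$$
So any two eigenvalues of $P$ have sum at least $\lambda+H$. For every orthonormal pair $v_1,v_2$ we conclude that
$$R(u,\bar u,v_1,\bar v_1)+R(u,\bar u,v_2,\bar v_2)\ge H=2/m.\qquad∎$$

## 6. Discussions

Three questions are not settled here.

1. In dimension seven there are more cones than those in Theorem 1.1, and we have not classified them. Are they all hypersurfaces? The condition $n\ge4$ enters in Lemma 2.1 and in the applications of (C) and (P).

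2. Does every link of (1.1) carry a Sasaki metric with 2-positive transverse bisectional curvature? We have proved ampleness for all of them, but constructed metrics only for the singularities $A_{m-1}$.

3. On a given cone (1.1), the Reeb fields for which $\Lambda^2\mathcal D$ is ample form a nonempty open subset of the Reeb cone. We have not determined this subset.

## References

[AV] D. Abramovich and A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).

[BG] C. Boyer and K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[Br] E. Brieskorn, *Beispiele zur Differentialtopologie von Singularitäten*, Invent. Math. 2 (1966).

[CMS] K. Cho, Y. Miyaoka and N. Shepherd-Barron, *Characterizations of projective space and applications to complex symplectic manifolds*, Adv. Stud. Pure Math. 35 (2002).

[CS] K. Cho and E. Sato, *Smooth projective varieties with the ample vector bundle $\Lambda^2T_X$ in any characteristic*, J. Math. Kyoto Univ. 35 (1995).

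[CT] J.-C. Chen and H.-H. Tseng, *Cone theorem via Deligne–Mumford stacks*, Math. Ann. 345 (2009).

[DH] T. Dedieu and A. Höring, *Numerical characterisation of quadrics*, Algebr. Geom. 4 (2017).

[FH] W. Fulton and J. Hansen, *A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings*, Ann. of Math. 110 (1979).

[G] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux (SGA 2)*, North-Holland, 1968.

[HS1] W. He and S. Sun, *Frankel conjecture and Sasaki geometry*, Adv. Math. 291 (2016); arXiv:1202.2589.

[HS2] W. He and S. Sun, *The generalized Frankel conjecture in Sasaki geometry*, arXiv:1209.4026.

[Hu] H. Huang, *Sasaki manifolds with positive transverse orthogonal bisectional curvature*, arXiv:1301.1229.

[Ke] S. Kebekus, *Characterizing the projective space after Cho, Miyaoka, Mori and Shepherd-Barron*, in Complex Geometry (Göttingen, 2000), Springer, 2002.

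[KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[LZ] C. Li and Z. Zhou, *Minimal log discrepancy and orbifold curves*, arXiv:2502.11847.

[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton University Press, 1968.

[Mo] S. Mori, *Projective manifolds with ample tangent bundles*, Ann. of Math. 110 (1979).

[MT] J. Martens and M. Thaddeus, *Variations on a theme of Grothendieck*, Compos. Math. 152 (2016).

[Sa] K. Saito, *Quasihomogene isolierte Singularitäten von Hyperflächen*, Invent. Math. 14 (1971).

[St] M. Stenzel, *Ricci-flat metrics on the complexification of a compact rank one symmetric space*, Manuscripta Math. 80 (1993).

[SY] Y.-T. Siu and S.-T. Yau, *Compact Kähler manifolds of positive bisectional curvature*, Invent. Math. 59 (1980).
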